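\documentclass{amsart}
\usepackage{amsfonts,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\lk}{{\rm lk}}
\newcommand{\wind}{{\rm wind}}
\newcommand{\std}{\xi_{\rm std}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Reeb flows without Hopf links]{Reeb flows without Hopf links on the \\ tight three-sphere and on lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hryniewicz and Salom\~ao asked whether every Reeb flow on a universally tight lens space has two closed orbits forming a Hopf link. We show that on each lens space, the three-sphere included, this fails for a non-empty $C^\infty$-open set of contact forms. On the three-sphere these flows have no unknotted closed orbit with self-linking number $-1$ and Conley-Zehnder index at least $3$.
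\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

Once the flows in some class are known to have closed orbits, one may ask which knots and links these orbits are bound to form. We study this question for Reeb flows on the tight three-sphere, that is, for Hamiltonian flows on star-shaped energy levels in $\R^4$, and on its cyclic quotients. The basic positive result is proved in~\cite{unknotted}; see~\cite{CW} for a generalization.

\begin{theorem}[Hofer, Wysocki and Zehnder]\label{thm_HWZ}
Every Reeb flow on the tight three-sphere has an unknotted closed orbit with self-linking number $-1$. If the contact form is nondegenerate, there is such an orbit with Conley-Zehnder index $2$ or $3$.
\end{theorem}

A second closed orbit always exists~\cite{CH,GHHM}. In the dynamically convex case much more is known: some orbit of index $3$ bounds a disk-like global surface of section~\cite{convex}, and a fixed point of the return map completes it to a Hopf link~\cite{hryn}. A Hopf link of closed orbits is also the starting hypothesis of the Poincar\'e-Birkhoff theorem for Reeb flows~\cite{HMS}. It is therefore natural to ask whether such a link is always present. We show that it is not.

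\subsection{Hopf links in lens spaces}

Let $\lambda_\C=\frac{1}{4i}(\bar z\,dz-z\,d\bar z)$ on $\C$, and let $\lambda_0$ be the sum of these forms on the two factors of $\C^2$. For coprime integers $p\geq q\geq1$, let $L(p,q)$ be the quotient of $S^3\subset\C^2$ by $(z_1,z_2)\mapsto(e^{2\pi i/p}z_1,e^{2\pi iq/p}z_2)$, so that $L(1,1)=S^3$. The kernel of $\lambda_0$ defines the co-oriented contact structure $\std$ on $L(p,q)$. Defining contact forms are always assumed to induce the given co-orientation, and prime closed Reeb orbits are regarded as oriented knots.

\begin{definition}
A \emph{Hopf link} in $(L(p,q),\std)$ is a link transversely isotopic to the image of $(S^1\times0)\cup(0\times S^1)$. A \emph{Hopf orbit} is a prime closed Reeb orbit whose preimage in $S^3$ is connected, unknotted and has self-linking number $-1$.
\end{definition}

This is the notion of Hopf link used in~\cite{HMS,HS}. If two closed orbits form a Hopf link then both are Hopf orbits, and for $p=1$ their linking number is $1$.

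Hryniewicz and Salom\~ao~\cite[\S1.2]{HS} posed the problem of deciding whether every defining contact form for $(L(p,q),\std)$ has two closed orbits forming a Hopf link. They answered it positively for dynamically convex forms on $L(2,1)$, by finding a rational disk-like global surface of section. Such sections were later found for dynamically convex forms on $L(p,1)$ by Schneider~\cite{Sc}, and for nondegenerate dynamically convex forms on $L(p,p-1)$ by Shibata~\cite{Sh}.

\subsection{Reeb flows without Hopf links}

Our main result settles the problem for all $p$ and $q$.

\begin{theorem}\label{main}
For all coprime $p\geq q\geq1$ there is a non-empty $C^\infty$-open set $\U$ of defining contact forms for $(L(p,q),\std)$ such that no $\lambda\in\U$ has two closed Reeb orbits forming a Hopf link. More precisely, every $\lambda\in\U$ has the following properties.
\begin{itemize}
\item[i)] If $p=1$ then $\lambda$ has at most seven Hopf orbits. Each has Conley-Zehnder index $1$ or $2$, and any two have linking number $0$.
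\item[ii)] If $p\geq2$ then $\lambda$ has exactly one Hopf orbit.
\end{itemize}
\end{theorem}

Since $\U$ is open, no $C^\infty$-generic assumption restores the existence of a Hopf link. Recall that a nondegenerate contact form on $(S^3,\std)$ admits a stable finite-energy foliation, and that its binding orbits are prime and have self-linking number $-1$~\cite{fols}. Thus Theorem~\ref{main} has the following immediate consequence.

\begin{corollary}
There are nondegenerate contact forms on $(S^3,\std)$ with no Hopf orbit of index at least $3$. In particular, ``$2$ or $3$'' cannot be replaced by ``$3$'' in Theorem~\ref{thm_HWZ}. For these forms, every binding orbit of index $3$ of every stable finite-energy foliation is knotted.
\end{corollary}

\begin{remark}
Like the problem in~\cite{HS}, Theorem~\ref{main} concerns transverse link types. It does not exclude smooth Hopf links having a component with self-linking number less than $-1$.
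\end{remark}

The proof rests on two propositions. The first says that a short orbit of index~$1$ restricts the position of every Hopf orbit, however long.

\begin{proposition}\label{prop_linking}
Let $\lambda$ be a contact form on $S^3$, and let $W$ be a strong symplectic filling of $(S^3,\ker\lambda)$ with the homology of a point. Let $P$ be a prime closed Reeb orbit such that
\begin{itemize}
\item[a)] $P$ bounds an embedded symplectic disk in $W$ which is tangent to the Liouville vector field near $\partial W$, and
\item[b)] $\mu_{CZ}(P)=1$, and all closed orbits of period at most $\int_P\lambda$ are nondegenerate with $\mu_{CZ}\geq1$.
\end{itemize}
Then $\lk(P,Q)\geq0$ for every Hopf orbit $Q\neq P$.
\end{proposition}

The second provides flows in which almost no candidate passes this test.

\begin{proposition}\label{prop_forms}
There is a non-empty $C^\infty$-open set $\U$ of defining contact forms for $(L(p,q),\std)$ such that every $\lambda\in\U$ has prime closed orbits $P_1,\dots,P_4$ and $\sigma_1,\sigma_2,\sigma_3$ with the following properties.
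\begin{itemize}
\item[i)] Each component of the preimage of $P_1\cup\dots\cup P_4$ in $S^3$ satisfies the hypotheses of Proposition~\ref{prop_linking} for the lift of $\lambda$.
\item[ii)] Let $Q$ be any other prime closed orbit whose preimage has non-negative linking number with each of these components. Then $Q$ is contractible, and if $p=1$ it is knotted.
\item[iii)] If $p=1$ then the seven orbits have index $1$ or $2$ and pairwise linking number~$0$. If $p\geq2$ then $P_2$ is a Hopf orbit and the other six are contractible.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $Q$ be a Hopf orbit of $\lambda\in\U$. It is unknotted if $p=1$ and non-contractible if $p\geq2$. By Proposition~\ref{prop_linking} and items i) and ii) above, $Q$ is one of the seven orbits. Now apply item iii).
\end{proof}

The compactness step in Proposition~\ref{prop_linking} uses an estimate from Hryniewicz, Licata and Salom\~ao~\cite{HLS}, who build on work of Hofer, Wysocki and Zehnder. They control the breaking of holomorphic planes by winding estimates, and use positivity of intersections to turn this control into statements about linking with orbits of low index. In~\cite{HLS} this produces global surfaces of section. We consider an orbit of index $1$, where the estimate of~\cite[\S4.4]{HLS} allows no breaking at all, and obtain an obstruction. Symplectic disks are also turned into finite-energy planes in~\cite{HSS}, to restrict knot types of orbits of dynamically convex flows.

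The orbits $P_i$ are created by Dehn surgery along closed orbits. This surgery is a contact cut in the sense of Lerman~\cite{Le}, and the filling is obtained by attaching a version of Gay's symplectic $2$-handles~\cite{Gay}; see also~\cite{BE,We2}. We give the formulas because we must keep track of the flow.

\section{Preliminaries}

We collect the results that are used without proof.

\subsection{Contact geometry background}\label{sec_background}

Strongly fillable contact structures are tight~\cite{El1,Gr}. A positive contact structure on $L(p,q)$ with tight lift to $S^3$ is contactomorphic to $\std$~\cite{El2,Gi,Ho}. A transverse unknot in $(S^3,\std)$ with self-linking number $-1$ is carried to $S^1\times0$ by a contact isotopy~\cite{El3}.

Conley-Zehnder indices on $S^3$ refer to a global trivialization of the contact structure. A nondegenerate elliptic orbit with rotation number $\rho$ has index $2\lfloor\rho\rfloor+1$.

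\subsection{Finite-energy curves}\label{sec_curves}

Let $\lambda$ be a nondegenerate contact form on $S^3$ and let $\widetilde J$ be a compatible cylindrical almost complex structure on $\R\times S^3$. Let $u$ be a finite-energy sphere with positive $d\lambda$-area, with one positive puncture at $P_\infty$, and with negative punctures at orbits $P_z$, $z\in\Gamma$. Then
\begin{equation}\label{wind}
0\leq\wind_\pi(u)\leq\Big\lfloor\frac{\mu_{CZ}(P_\infty)}{2}\Big\rfloor-\sum_{z\in\Gamma}\Big\lceil\frac{\mu_{CZ}(P_z)}{2}\Big\rceil+\#\Gamma-1;
\end{equation}
see~\cite{props2} or~\cite[\S2.3.4]{HLS}.

Now consider finite-energy planes in the completion of a filling with the homology of a point, asymptotic to a fixed prime orbit $P$. They are somewhere injective and have Fredholm index $\mu_{CZ}(P)-1$. By the adjunction formula~\cite{Si}, their algebraic count of double points and critical points depends only on the relative homology class, which is unique. Hence if one such plane is embedded then all are, for all compatible almost complex structures equal to $\widetilde J$ near infinity. An immersed plane with an odd asymptotic orbit and non-negative Fredholm index is Fredholm regular~\cite[Theorem~1]{We1}.

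\subsection{Invariant curves}\label{sec_moser}

Let $(\vartheta,I)\mapsto(\vartheta+\omega(I),I)$ be a smooth map of an annulus with $\omega'\neq0$. By Moser's theorem~\cite{Mo}, a sufficiently $C^\infty$-close map, under which every essential simple closed curve meets its image, has a smooth essential invariant curve. The intersection condition holds for return maps of Reeb flows by Stokes's theorem, since they preserve the integral of the contact form over loops.

\section{Topological lemmas and constructions}\label{sec_top}

We start from an integrable Reeb flow on a connected sum of four copies of $S^1\times S^2$, and describe the links along which surgery will be performed.

\subsection{A circle-invariant flow}\label{sec_model}

Let $\Sigma$ be an oriented sphere with five open disks removed, and give its boundary circles $e_1,\dots,e_5$ the boundary orientation. Let $C$ be a circle dividing $\Sigma$ into a part $\Sigma_+$ containing $e_1,e_2$ and a part $\Sigma_-$ containing $e_3,e_4,e_5$. Choose a smooth function $h:\Sigma\to[0,5]$ as follows.
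\begin{itemize}
\item $\partial\Sigma=h^{-1}(0)$ is a regular level and $C=h^{-1}(5)$ is a nondegenerate circle of maxima.
\item The only other critical points are nondegenerate saddles $w_1,w_2,w_3$, at the levels $1,1,2$.
\item As the level increases, the circles parallel to $e_1$ and $e_2$ merge at $w_1$. Those parallel to $e_3$ and $e_4$ merge at $w_2$, and the resulting circle merges with the one parallel to $e_5$ at $w_3$.
\end{itemize}

Let $\beta$ be a $1$-form with $d\beta>0$ whose Liouville vector field $V$ points outward along $\partial\Sigma$, and put $H=1-e^{-bh}$. For large $b$ we have $H-dH(V)>0$. Indeed $dH(V)<0$ on a fixed collar of $\partial\Sigma$, and outside it $H\to1$ and $dH\to0$ as $b\to\infty$. Therefore
\[
W_0=\{(z,w)\in\C\times\Sigma\mid\pi|z|^2\leq H(w)\}
\]
is a Liouville domain for $\lambda_\C+\beta$. Let $\alpha_0$ be the induced contact form on $M=\partial W_0$. Let $\Pi:M\to\Sigma$ be the projection, put $M_\pm=\Pi^{-1}(\Sigma_\pm)$, and regard $h$ as a function on $M$. The fibers of $\Pi$ are circles, except over $\partial\Sigma$ where they are points. The natural maps identify $\pi_1(M)$, $\pi_1(W_0)$ and $\pi_1(\Sigma)$. We write $f$ for the class of a fiber in the torus $\Pi^{-1}(C)$.

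With $t=\frac{1}{2\pi}\arg z$ we have $\alpha_0=H\,dt+\beta$. The Reeb vector field is a positive multiple of $\partial_t+X_H$, where $i_{X_H}d\beta=dH$. The field $X_H$ orients level circles as boundaries of superlevel sets. We name five families of level circles, listed with their levels and their classes in $H_1(\Sigma_\pm)$:
\[
\begin{array}{c|cc|ccc}
 & s & c & y & v & m\\ \hline
\text{levels} & (0,1) & (1,5) & (0,1) & (1,2) & (2,5)\\
\text{class} & e_1 & e_1+e_2 & e_3 & e_3+e_4 & e_3+e_4+e_5
\end{array}
\]
In $H_1(\Sigma)$ we have $m=-c$.

Using gradient lines of $h$ for a suitable metric, fix the following pairwise disjoint arcs.
\begin{itemize}
\item For $j=1,\dots,5$, an arc $r_j$ ascending from $e_j$ to $C$. The form $d\alpha_0$ is an area form on the interior of the disk $\Delta_j=\Pi^{-1}(r_j)$, which is therefore transverse to the flow.
\item For $j=1,2,3$, an arc $\gamma_j$ descending on both sides from $w_j$. These arcs join $e_1$ to $e_2$, $e_3$ to $e_4$, and $e_4$ to $e_5$, respectively. The sphere $S_j=\Pi^{-1}(\gamma_j)$ has the hyperbolic orbit $\sigma_j=\Pi^{-1}(w_j)$ as its equator.
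\end{itemize}
Let $F_1,F_2,F_3$ be the hemispheres of $S_1,S_2,S_3$ that reach $e_2,e_4,e_5$, respectively. The interior of $F_j$ is transverse to the flow, so $\sigma_j$ has self-linking number $-1$. Both $F_j$ and the stable manifold of $\sigma_j$ are invariant under $\partial_t$, so they define the same framing. Hence $\sigma_j$ has index $2$ with respect to $F_j$.

\subsection{Braided links}

Let $B_+$ and $B_-$ be the flow boxes swept out by $\Delta_1\cap\{h\leq3\}$ and $\Delta_3\cap\{h\leq3\}$ during a short time interval $0\leq\tau\leq\tau_0$. They are unions of fibers, they miss the spheres $S_j$, and they meet the disks $\Delta_j$ only in their bottom faces.

\begin{definition}
An oriented link in $M_\pm\cap\{h<3\}$ is \emph{braided} if $d\tau>0$ along it inside $B_\pm$, and if the rest of it consists of arcs from the top of $B_\pm$ to the bottom which project diffeomorphically onto arcs of pairwise distinct level circles in the five families above.
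\end{definition}

A braided link misses the disks $F_j$. Each component has a cyclic \emph{word} in $s,c$ or in $y,v,m$, which records its successive arcs. The circles $y,v,m$ cross the strip $\Pi(B_-)$ once, and with this strip as base point they form a free basis of $\pi_1(\Sigma_-)$.

Two operations preserve braided links. One is adding a parallel copy of a component, whose arcs lie over nearby levels. The other is a \emph{band sum} of two components: choose a strand of each in a slice $\{\tau={\rm const}\}$, join them by an arc in the slice, and insert a half twist along this arc. The band lies in the box. The new word is the concatenation of the two words, read from the chosen strands.

A prime closed orbit of a contact form $\alpha$ will be called \emph{flat} if it is the core of a neighborhood
\begin{equation}\label{flat}
U\simeq\R/\Z\times\{z\in\C\mid\pi|z|^2<\delta\}\qquad\text{on which}\qquad\alpha=T\,d\theta+\lambda_\C.
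\end{equation}
The next lemma is an instance of the standard device of inserting a disk map into a Reeb flow; compare~\cite{ABHS}.

\begin{lemma}\label{lemma_realize}
Every braided link is isotopic in $M_\pm\cap\{h<3\}$ to a braided link of flat closed orbits of a contact form which is obtained from $\alpha_0$ by a homotopy of contact forms supported in the interior of $B_\pm$.
\end{lemma}

\begin{proof}
Rotate the arcs outside the box along the fibers until they are trajectories. They stay disjoint because their projections are disjoint, and the motion of their endpoints can be absorbed into the braid inside the box.

Write the box as $[0,\tau_0]\times\Delta$, with $\alpha_0=d\tau+\alpha_\Delta$. Choose a Hamiltonian $G(\tau,z)$, supported in the interior of the box, whose isotopy of $(\Delta,d\alpha_\Delta)$ traces this braid. Together with the flow outside the box, it defines an area-preserving return germ along each component, at a chosen point of the top face. Every such germ is the time-one germ of a Hamiltonian isotopy that fixes the point and has small support. Appending the inverse isotopies, we may assume that all return germs are the identity.

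Let $V_\Delta$ be the Liouville vector field of $\alpha_\Delta$. For a function $K$ on the box, the form $\alpha=\alpha_0+K\,d\tau$ satisfies
\[
\alpha\wedge d\alpha=\big(1+K-dK(V_\Delta)\big)\,d\tau\wedge d\alpha_\Delta,
\]
and the characteristics of $d\alpha$ are the graphs of the Hamiltonian trajectories of $K$. With $x=\pi|z|^2$, the form $\alpha_\Delta-\lambda_\C$ is the differential of a function of $x$, so $dx(V_\Delta)=x$.

Let $\chi(\tau)\geq0$ vanish near $0$ and $\tau_0$ and equal $1$ on the support of $G$. Let $\varrho(x)\geq0$ be non-increasing, vanish near $\partial\Delta$, and equal $1$ near the braid and on the support of $G$. Take $K=a\chi\varrho+G$ with $a>0$. Then
\[
1+K-dK(V_\Delta)\geq1+a\chi\varrho+G-dG(V_\Delta),
\]
which is positive for large $a$. Switching on first $a$ and then $G$ gives a homotopy of contact forms.

The link now consists of closed orbits whose return germs are the identity. Their return times are thus constant. Choosing a transverse disk on which $\alpha=\lambda_\C$ gives~\eqref{flat}.
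\end{proof}

\subsection{Surgery on braided links}

Slopes on a knot are written $k\ell-n\mu$, where $\ell$ is a longitude and $\mu$ is the meridian. A surgery is \emph{integral} if $k=1$. We will have little control over $n$, so we need statements that hold for all integral surgeries.

\begin{lemma}\label{lemma_slide}
Let $A\cup B$ be a link and let $S$ be a sphere that meets it transversely in a single point, which lies on $A$. Let $B'$ be a band sum of $B$ with a parallel copy of $A$, along a band that misses $S$ and the interior of the tubular neighborhood of $A$ on whose boundary the copy lies. After any integral surgery on $A$, the knots $B'$ and $B$ are isotopic.
\end{lemma}

\begin{proof}
The link $A\cup B'$ meets $S\times[-1,1]$ in two vertical segments. The complement of a disk in $S$ is simply connected. Hence the segment of $B'$ can be isotoped, in the complement of $A$, to wind any number of times around $A$. We may thus assume that the parallel copy has the surgery slope. It then bounds a meridian disk of the new solid torus, and shrinking it across this disk turns $B'$ into $B$.
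\end{proof}

We also use the following observation. A lift to $M$ of a circle parallel to $e_j$ is isotopic to $\Pi^{-1}(e_j)$, the core of a solid torus whose meridians are fibers. Integral surgery on this lift turns the fibers into longitudes, so the circle bundle extends over the new solid torus. Its effect is to cap off $e_j$ with a disk in the base.

\begin{lemma}\label{lemma_plus}
There is a braided link $A_1\cup A_2\subset M_+$, with words $s$ and $cs$, which has the following property. Fix an integral surgery on $A_1$ and a longitude $\ell$ of $A_2$. Then surgery of slope $p\ell-n\mu$ on $A_2$ yields a solid torus $N$ whose core is the dual knot of $A_2$. Its meridian is $p\tilde c\pm nf$, where $\tilde c$ is a lift of $C$, and neither $\tilde c$ nor the sign depends on $n$.
\end{lemma}

\begin{proof}
Let $A_1$ be a lift of a circle $s$. Let $A_2$ be a band sum of a lift of a circle $c$ with a parallel copy of $A_1$. The surgery on $A_1$ caps off $e_1$, so it turns $M_+$ into a solid torus with meridian $f$. By Lemma~\ref{lemma_slide}, applied with $S_1$, the knot $A_2$ becomes isotopic to the lift of $c$, hence to the core of this solid torus. The claim follows.
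\end{proof}

\begin{lemma}\label{lemma_minus}
There is a braided link $A_3\cup A_4\subset M_-$, with words $vy$ and $vy^2$, such that every integral surgery on it turns $M_-$ into a solid torus with meridian $f$.
\end{lemma}

\begin{proof}
Take lifts $\tilde y,\tilde v$ of circles $y,v$. Let $A_3$ be a band sum of $\tilde v$ with a parallel copy of $\tilde y$. Let $A_4$ be a band sum of $\tilde y$ with a parallel copy of $A_3$.

The sphere $S_3$ meets $A_3\cup\tilde y$ once, on $A_3$. By Lemma~\ref{lemma_slide}, an integral surgery on $A_3\cup A_4$ is an integral surgery on $A_3\cup\tilde y$. The sphere $S_2$ meets $\tilde v\cup\tilde y$ once, on $\tilde y$, so this is in turn an integral surgery on $\tilde v\cup\tilde y$. Surgery on $\tilde y$ caps off $e_3$. After this $v$ is parallel to $e_4$, and surgery on $\tilde v$ caps off $e_4$. The remaining base is an annulus between $e_5$ and $C$.
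\end{proof}

\begin{lemma}\label{lemma_knotted}
Let a solid torus $N$ be glued to $M_-$ so that $f$ is a longitude of $N$. There is a braided link $A_3\cup A_4\subset M_-$, with words $vy$ and $vmy^2m$, such that every integral surgery on it turns $N\cup M_-$ into a three-sphere in which $N$ is knotted.
\end{lemma}

\begin{proof}
Start with the link of Lemma~\ref{lemma_minus} and choose $h'\in(2,3)$ larger than the maximum of $h$ on it. The solid torus $N\cup(M_-\cap\{h\geq h'\})$ misses the link, and has a meridian which is a lift of a circle $m$. Form the band sum of $A_4$ with this meridian, along a band outside the solid torus, at the strand which passes from $v$ to $y$. Repeat this with a larger $h'<3$ at the strand which passes from $y$ to $v$. The word of $A_4$ becomes $vmy^2m$.

The meridian disks show that the isotopy class of the link in $N\cup M_-$ has not changed. By Lemma~\ref{lemma_minus}, every integral surgery on it gives $S^3$.

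Let $E$ be the exterior of $N$ in this sphere, that is, the result of the surgery on $M_-$. The map $\Pi$ induces a surjection from the fundamental group of the link complement in $M_-$ onto $\pi_1(\Sigma_-)$, and this surjection kills the meridians of the link. So $\pi_1(E)$ surjects onto
\[
\langle y,v,m\mid vy,\ vmy^2m\rangle=\langle y,m\mid my^{-1}my^2\rangle=\langle y,u\mid u^2y^3\rangle,\qquad u=my^{-1}.
\]
This is the trefoil group. It is not abelian, so $E$ is not a solid torus.
\end{proof}

\section{Surgery along flat orbits}\label{sec_cut}

In this section $(M,\alpha)$ is the boundary of any four-dimensional Liouville domain $W_0$, and the $A_i$ are finitely many flat orbits with disjoint neighborhoods $U_i$ and constants $T_i,\delta_i$ as in~\eqref{flat}. Let $\eta$ be a closed $1$-form on $M$ such that
\[
\eta(R_\alpha)<1\qquad\text{and}\qquad\eta|_{U_i}=\epsilon_i\,d\theta\ \text{ with }\epsilon_i>0,
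\]
where $R_\alpha$ is the Reeb vector field. Then $\alpha-\eta$ is a contact form with the same oriented trajectories as $\alpha$. Fix coprime positive integers $p_i,n_i$ with $p_iT_i/n_i<\delta_i$.

\subsection{The contact form}

Drop the index $i$ and write $z=\sqrt{x/\pi}\,e^{2\pi i\varphi}$, so that $\alpha-\eta=(T-\epsilon)d\theta+x\,d\varphi$ on $U$. Put $x_0=p(T-\epsilon)/n$. Let $Z$ be the complement in $M$ of the sets $\{x<x_0\}$. Let $Y$ be obtained from $Z$ by collapsing the boundary circles tangent to $p\,\partial_\theta-n\,\partial_\varphi$. This is Dehn surgery of slope $p\ell-n\mu$. Each boundary torus collapses to a dual knot $P$.

For $p=1$ the functions
\[
z_1=e^{2\pi in\theta}z,\qquad z_2=\sqrt{n(x-x_0)/\pi}\;e^{-2\pi i\theta}
\]
identify a neighborhood of $P$ with an open subset of the hypersurface
\begin{equation}\label{quadric}
n\pi|z_1|^2-\pi|z_2|^2=nx_0,
\end{equation}
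and they identify $\alpha-\eta$ with $\lambda_0$. For general $p$, apply this to the $p$-fold cover of $U$ and divide by the deck group, which acts freely on~\eqref{quadric} because $\gcd(p,n)=1$. Thus $\alpha-\eta$ extends from the interior of $Z$ to a smooth contact form $\lambda_*$ on $Y$, for which the dual knots $P_i$ are closed orbits.

\subsection{The filling}

\begin{lemma}\label{lemma_filling}
Assume that all $p_i=1$, that $Y\simeq S^3$, that $W_0$ is homotopy equivalent to a graph, and that the $A_i$ form a basis of both $H_1(M)$ and $H_1(W_0)$.
\begin{itemize}
\item[i)] $(Y,\ker\lambda_*)$ has a strong filling $W$ with the homology of a point, in which each $P_i$ satisfies condition {\rm a)} of Proposition~\ref{prop_linking}.
\item[ii)] $P_i$ has period $(T_i-\epsilon_i)/n_i$. For $1\leq j<n_i$, its $j$-th iterate is nondegenerate with index $2j-1$.
\item[iii)] If a link $Q$ in the interior of $Z$ has class $\sum k_i[A_i]$ in $H_1(M)$, then $\lk(Q,P_i)=-k_i$. Moreover $\lk(P_i,P_j)=0$ for $i\neq j$.
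\end{itemize}
\end{lemma}

\begin{proof}
The backward Liouville flow embeds $(0,1]\times M$ in $W_0$, with Liouville form $r\alpha$. On $(0,1]\times U$ consider the function $I=nrx-rT+\epsilon$. The set $\{I\leq0\}$ is compact, since on it $r\geq\epsilon/T$ and $x\leq x_0$. Remove $\{I<0\}$, and on $\{I\geq0\}$ put
\[
z_1=\sqrt r\,e^{2\pi in\theta}z,\qquad z_2=\sqrt{I/\pi}\;e^{-2\pi i\theta}.
\]
This map collapses a family of circles in $\{I=0\}$ and is an embedding elsewhere. It pulls $\lambda_0$ back to
\[
rx\,(d\varphi+n\,d\theta)-I\,d\theta=r\alpha-\eta.
\]
Its image is relatively open in $\{n\pi|z_1|^2-\pi|z_2|^2\leq nx_0\}$ and contains the disk $D=\{z_2=0,\ \pi|z_1|^2\leq x_0\}$.

Using these maps as charts we obtain a compact symplectic manifold $W$ with boundary $Y$. Near $Y$ the symplectic form has the primitive $r\alpha-\eta$, which restricts to $\lambda_*$. So $W$ is a strong filling, and $D$ is the required disk. Up to homotopy $W$ is obtained from $W_0$ by attaching a $2$-handle with co-core $D$ along each $A_i$. This proves i).

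On~\eqref{quadric} the flow turns $z_2$ by the angle $-2\pi/n$ while $z_1$ makes one full turn. The trivialization of $TW$ over $D$ given by the chart therefore shows that $P$ has rotation number $1-1/n$. Its period is $x_0$. This proves ii).

By Poincar\'e duality there are closed surfaces in $M$ whose intersection numbers with the $A_i$ form the identity matrix. Hence the meridians of the $A_i$ are null-homologous in $Z$, and $H_1(Z)\simeq H_1(M)$. The positive meridian of $P_i$ is tangent to $-\partial_\theta+n_i\partial_\varphi$, so it has class $-[A_i]$. This gives the first claim in iii). The second follows because a meridian of $A_i$ is a push-off of $P_i$.
\end{proof}

\section{Compactness of planes at an orbit of index one}

Here we prove Proposition~\ref{prop_linking}. Fix a Hopf orbit $Q\neq P$. We may assume that $\lambda$ is nondegenerate, after multiplying it by a function $C^\infty$-close to $1$ that keeps $P$ and $Q$ as closed orbits; see~\cite[\S6]{convex}. The hypotheses are preserved.

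Let $\overline W$ be the completion of $W$, and write its end as $([a_0,\infty)\times S^3,d(e^a\lambda))$. Fix a cylindrical $\widetilde J$. Call an almost complex structure on $\overline W$ \emph{admissible} if it is compatible with the symplectic form and equals $\widetilde J$ outside a compact set. A properly embedded symplectic plane that coincides with the cylinder over a closed orbit outside a compact set is a finite-energy plane for some admissible structure.

\begin{lemma}\label{lemma_Q_plane}
For some admissible $J_1$ there is a finite-energy plane asymptotic to~$Q$.
\end{lemma}

\begin{proof}
By \S\ref{sec_background} there is a contactomorphism onto $(S^3,\std)$ taking $Q$ to $S^1\times0$. It lifts to a symplectomorphism from the end of $\overline W$ onto the complement of a bounded set in $\C^2$, which takes the cylinder over $Q$ into $\C\times0$. The graph $\{z_2=g(z_1)\}$ of a real-valued function $g$ is symplectic. Choose $g$ compactly supported and so large on a large disk that its graph misses the bounded set.
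\end{proof}

\begin{lemma}\label{lemma_P_plane}
For every admissible $J_1$ there is a finite-energy plane asymptotic to~$P$.
\end{lemma}

\begin{proof}
By hypothesis a) there is an embedded such plane for some admissible $J_0$. Join $J_0$ to $J_1$ by admissible structures $J_\tau$ that agree outside a compact set. Let $\mathcal T$ be the set of $\tau\in[0,1]$ for which there is a $J_\tau$-holomorphic finite-energy plane asymptotic to $P$. By \S\ref{sec_curves} all these planes are embedded and Fredholm regular of index $0$. So $\mathcal T$ is open.

Since $H^2(W;\R)=0$ and $H^1(S^3;\R)=0$, the symplectic form has a primitive equal to $e^a\lambda$ near infinity. Stokes's theorem bounds the energy of our planes, and shows that every non-constant finite-energy curve has a positive puncture. By the SFT compactness theorem~\cite{sft}, a sequence of planes with $\tau_k\to\tau$ has a subsequence converging to a stable building of genus zero with a single top puncture, at $P$.

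Suppose that the top level lies in $\R\times S^3$. It is then a sphere $u$ with one positive puncture, and it is not a trivial cylinder. As $P$ is prime, $u$ has positive $d\lambda$-area. The orbits at its negative punctures are shorter than $P$, so they have index at least~$1$ by hypothesis b). Now~\eqref{wind} gives the contradiction
\[
0\leq\wind_\pi(u)\leq0-\#\Gamma+\#\Gamma-1=-1.
\]
Hence the building is a single plane in $\overline W$. Thus $\mathcal T$ is closed, and $1\in\mathcal T$.
\end{proof}

Take $J_1$ from Lemma~\ref{lemma_Q_plane}. The planes given by the two lemmas are asymptotic to disjoint orbits, so they meet in finitely many points, each of which counts positively. Since $W$ has the homology of a point, the total count is $\lk(P,Q)$. Proposition~\ref{prop_linking} follows. \qed

\section{Constructing the contact forms}

We return to the notation of Section~\ref{sec_top} and prove Proposition~\ref{prop_forms}.

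\subsection{The model form}

Choose $T_0>0$ such that every closed orbit of $\alpha_0$, and every trajectory from the top of a box $B_\pm$ to its bottom, takes time more than $2T_0$. Then all closed orbits still have period more than $2T_0$ after Lemma~\ref{lemma_realize} has been applied in the two boxes, whatever the links.

Put $p_2=p$ and $p_1=p_3=p_4=1$. The integers $n_i$ below are taken so large that
\begin{equation}\label{large_n}
p_iT_i/n_i<\min\{\delta_i,T_0\}.
\end{equation}
The neighborhoods $U_i$ are taken inside $\{h<3\}$ and disjoint from the disks $F_j$. We make the following choices, in this order.
\begin{enumerate}
\item Realize the link $A_1\cup A_2$ of Lemma~\ref{lemma_plus} by flat orbits, and choose $n_1$.
\item The solid torus $N$ of Lemma~\ref{lemma_plus}, glued to a solid torus with meridian $f$, gives the oriented lens space $L(p,\pm n_2)$, with a sign independent of $n_2$. Choose $n_2$ so that this is $L(p,q)$.
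\item Take $A_3\cup A_4$ from Lemma~\ref{lemma_minus} if $p\geq2$, and from Lemma~\ref{lemma_knotted} applied to $N$ if $p=1$. Realize this link by flat orbits, and choose $n_3,n_4$.
\end{enumerate}
Call the resulting contact form $\alpha$. By Gray's theorem, $(M,\alpha)$ bounds a Liouville domain diffeomorphic to $W_0$.

The homology classes of the projections of our orbits are
\[
[A_1]=s,\qquad[A_2]=c+s,\qquad[A_3]=v+y,\qquad[A_4]=v+2y+\kappa m,
\]
where $\kappa=2$ if $p=1$ and $\kappa=0$ otherwise. So $[A_1],[A_2]$ is a basis of $H_1(\Sigma_+)$, and $[A_3],[A_4],m$ is a basis of $H_1(\Sigma_-)$. All these classes have non-negative coordinates in the bases given by the $e_j$. The four $[A_i]$ form a basis of $H_1(M)=H_1(\Sigma)$, in which
\begin{equation}\label{mixed}
m=-c=[A_1]-[A_2].
\end{equation}

In particular there is a closed $1$-form equal to $d\theta$ on each $U_i$, after shrinking the $U_i$ slightly. Let $\eta$ be a small positive multiple of it, with $|\eta(R_\alpha)|<1/2$. All closed orbits of $\alpha-\eta$ have period more than $T_0$. Section~\ref{sec_cut} now provides a contact form $\lambda_*$ on a manifold $Y$, and $Y\simeq L(p,q)$ by Lemmas~\ref{lemma_plus}--\ref{lemma_knotted}.

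Consider the homomorphism $H_1(M)\to\Z/p\Z$ which sends $[A_2]$ to $1$ and the other $[A_i]$ to $0$. It defines connected $p$-fold covers $\widetilde M$ and $\widetilde W_0$. It kills the collapsed circles, so it also defines a connected $p$-fold cover of $Y$, which must be $S^3$. This sphere is obtained from $\widetilde M$ by the construction of Section~\ref{sec_cut}, with integral slopes, along the $3p+1$ components of the lifted link.

The group $H_1(\widetilde M)=H_1(\widetilde W_0)$ is free of rank $1-p\chi(\Sigma)=3p+1$. Its quotient by the classes of these components is a quotient of $H_1(S^3)=0$. So the components form a basis, and Lemma~\ref{lemma_filling} applies. We draw three conclusions.
\begin{itemize}
\item[(A)] The lift of $\ker\lambda_*$ is fillable, so we may identify $(Y,\ker\lambda_*)$ with $(L(p,q),\std)$.
\item[(B)] Each component $P$ of the preimage of $P_i$ in $S^3$ satisfies condition a) of Proposition~\ref{prop_linking}. Its period $x_0$ satisfies $x_0<T_0<n_ix_0$, by~\eqref{large_n} and because $n_ix_0$ is a period of $\alpha-\eta$. Hence the closed orbits in $S^3$ of period at most $T_0$ are iterates $P^j$ with $j<n_i$. They are nondegenerate with index $2j-1$.
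\item[(C)] If a knot $Q$ in the interior of $Z$ has class $\sum k_i[A_i]$, then its preimage in $S^3$ has linking number $-k_i$ with each component over $P_i$. Indeed, the transfer map sends $[A_i]$ to the sum of the components over $A_i$.
\end{itemize}

\subsection{Closed orbits of nearby forms}

Let $\lambda$ be a defining contact form $C^\infty$-close to $\lambda_*$. The orbits $P_i$ are nondegenerate, so they persist. After pulling $\lambda$ back by a contactomorphism close to the identity, we may assume that the knots $P_i$ themselves are closed orbits of $\lambda$. The continuations of the hyperbolic orbits $\sigma_j$ keep their names. Every prime closed orbit other than the $P_i$ lies in the interior of $Z\subset M$.

\begin{lemma}\label{lemma_dynamics}
If $\lambda$ is close enough to $\lambda_*$, then every prime closed orbit $Q$ other than the $P_i$ and the $\sigma_j$ satisfies one of the following.
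\begin{itemize}
\item[a)] $Q\subset\{h\geq4\}$ and $\int_Qdt>0$.
\item[b)] $Q$ lies in $M_+$ or in $M_-$, and its class in $H_1(\Sigma_\pm)$ is non-zero and has non-negative coordinates in the basis given by the $e_j$.
\end{itemize}
\end{lemma}

\begin{proof}
On $\{h\geq4\}$ the Reeb vector field of $\lambda_*$ is a positive multiple of $\partial_t+X_H$. Its return map to $\{t=0\}$ is the time-one map of $X_H$. The rotation number of a level circle is positive and tends to $0$ as the circle approaches $C$. So there is $h_1\in(4,5)$ such that, on each side of $C$, this map is a twist map on some annulus in $\{4<h<h_1\}$.

By \S\ref{sec_moser} the flow of $\lambda$ has a separating invariant torus in each of the two components of $\{4<h<h_1\}$. Hence $Q$ lies in $\{h\geq4\}$ or in one of the sets $M_\pm\cap\{h\leq h_1\}$. In the first case a) holds, because $dt(R_\lambda)>0$ there.

For the second case, note that $R_\lambda\to R_{\lambda_*}$ uniformly on the interior of $Z$, in the smooth structure of $M$, as $\lambda\to\lambda_*$. Only the angular direction near $P_i$ needs comment. Both fields are tangent to $\{z_2=0\}$, so the $z_2$-component of their difference is bounded by a constant times $|z_2|$ times their $C^1$-distance. This bounds the difference of the derivatives of $\arg z_2$.

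Consequently $Q$ crosses the disks $\Delta_j$ in the same direction as the flow of $\alpha_0$. The number of crossings with $\Delta_j$ is the coordinate of $e_j$ in its class. It remains to show that $Q$ crosses some $\Delta_j$.

A trajectory of $\alpha$ in $\{h\leq h_1\}$ that misses all the $\Delta_j$ also misses the boxes, so it projects to a trajectory of $X_H$. A non-constant trajectory of $X_H$ is a level circle or a homoclinic loop. Its closure separates some $e_j$ from $C$, so it meets $r_j$. Hence the only trajectories of $\alpha$ in $\{h\leq h_1\}$ that miss the disks are the three orbits over the saddles.

Now let $\lambda_k\to\lambda_*$, and let $Q_k$ be prime closed orbits of $\lambda_k$ in ${\rm int}(Z)\cap\{h\leq h_1\}$ that miss the disks. By transversality, the trajectory of $\alpha$ through any limit point of the $Q_k$ misses the disks too. So for large $k$ the orbit $Q_k$ lies in an arbitrarily small neighborhood of one of the three hyperbolic orbits, and must be its continuation. This proves b).
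\end{proof}

\subsection{Proof of Proposition~\ref{prop_forms}}

Let $\U$ be a small $C^\infty$-neighborhood of $\lambda_*$. By (B) and the Arzel\`a-Ascoli theorem, for $\lambda\in\U$ all closed orbits in $S^3$ of period at most $T_0$ are nondegenerate with index at least $1$. The components over the $P_i$ still have index $1$ and period less than $T_0$. This proves i).

Let $Q$ be as in ii), with class $\sum k_i[A_i]$ in $H_1(M)$. By (C) we have
\begin{equation}\label{signs}
k_i\leq0\qquad\text{for }i=1,\dots,4.
\end{equation}
We first exclude case b) of Lemma~\ref{lemma_dynamics}. If $Q\subset M_+$, its class in $H_1(\Sigma_+)$ is $k_1[A_1]+k_2[A_2]$. This has non-positive coordinates, contradicting b).

If $Q\subset M_-$, its class in $H_1(\Sigma_-)$ is $k_3[A_3]+k_4[A_4]+km$ for some integer $k$. By~\eqref{mixed} we have $k_1=k$ and $k_2=-k$, so~\eqref{signs} forces $k=0$. The class again has non-positive coordinates, contradicting b).

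Thus $Q$ lies in the thickened torus $\{h\geq4\}$ and $d=\int_Qdt>0$. Its projection is homologous in the annulus $\{h\geq4\}\subset\Sigma$ to a multiple of $m$, and this multiple is zero by~\eqref{mixed} and~\eqref{signs}. So $Q$ is homologous to $df$ in the thickened torus. In particular its class in $H_1(M)$ vanishes. It therefore lifts to a loop in $S^3$ and is contractible in $Y$.

If $p=1$ then $N\cup\{h\geq4\}$ is a knotted solid torus with longitude $f$, by Lemmas~\ref{lemma_plus} and~\ref{lemma_knotted}. The orbit $Q$ has winding number $d\neq0$ in it, so it meets every meridian disk. The boundary of the solid torus is then incompressible in the complement of $Q$, and $Q$ is knotted. This proves ii).

Finally we check iii). The disks $F_j$ survive in $Y$, are pairwise disjoint, and miss the $P_i$. So the $\sigma_j$ are contractible with index $2$, and for $p=1$ they have linking number $0$ with each other and with the $P_i$. The remaining claims for $p=1$ follow from Lemma~\ref{lemma_filling}.

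For $p\geq2$ the preimages of $P_1,P_3,P_4$ have $p$ components each, so these orbits are contractible. The orbit $P_2$ is the core of $N$, whose complement is a solid torus by Lemma~\ref{lemma_minus}. Its preimage is therefore an unknot. It bounds a symplectic disk in a filling with the homology of a point, so its self-linking number is $-1$. Hence $P_2$ is a Hopf orbit. \qed

\end{document}
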